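\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}

\title{Exact Minimax Channel Design at Every R\'enyi Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the categorical channel-design problem under a pairwise R\'enyi
constraint for every order above one, every alphabet size $d\ge3$, and
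every finite budget. The solution was previously known for orders at most
two. The information-trace frontier is the least concave majorant of the
subset-selection curves. It is attained by thinned randomized response,
by one subset-selection channel, or by a mixture of two such channels
with consecutive subset sizes, and we characterize all optimizers.
The main step shows that a channel column of least cost at a given second
moment takes only two values. We also determine the critical order of
each alphabet. Randomized response is optimal at all budgets exactly up
to an order $\alpha_d$, where $\alpha_3=\infty$, the sequence decreases
strictly, and $\alpha_d-2\sim4(\sqrt2-1)/(\sqrt d\,\log2)$. Beyond that
order it fails on a single bounded interval of budgets. The frontier
yields exact unbiased and sharp asymptotic minimax risks at all orders.
\end{abstract}
\maketitle

\section{Introduction}

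A user holds a symbol from $[d]$, where $d\ge3$, and reports it through a
channel with rows $W_1,\ldots,W_d$. The privacy requirement is
\[
D_\alpha(W_j\|W_i)\le\varepsilon\quad\text{for all }i\ne j,
\qquad \alpha>1.
\]
Following Shvets \cite{shvets}, we measure the budget by
$C=e^{(\alpha-1)\varepsilon}-1$ and ask for the largest trace of the Fisher
information at the uniform input. This maximum, denoted
$F_{\alpha,d}(C)$, determines the minimax squared error for estimating the
input distribution.

\emph{Subset selection} with size $s$ and ratio $\lambda\ge1$ outputs an
$s$-subset of $[d]$, and each subset containing the input is $\lambda$
times as likely as each subset that omits it. Its trace and the budget
it uses are
\begin{equation}\label{eq:curves}
S_s(\lambda)=\frac{d\,s(d-s)(\lambda-1)^2}{[d+s(\lambda-1)]^2},\qquad
C_s(\lambda)=\frac{s(d-s)(\lambda^\alpha-1)(1-\lambda^{1-\alpha})}
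{(d-1)[d+s(\lambda-1)]}.
\end{equation}
Size one is generalized randomized response (GRR). A \emph{visible
mixture} selects a channel independently of the input and reports the
selection along with the output. Augmented randomized response (ARR) is a
visible mixture of GRR and a constant channel. By \emph{randomized
response} we mean ARR or GRR.

Shvets proved that for $1<\alpha\le2$ randomized response is the unique
optimum for every $d\ge3$ and every finite budget
\cite[Theorem~B]{shvets}. He also showed that for each $\alpha>2$ it is
beaten at some $d$ and $C$ \cite[Theorem~C]{shvets}, and left open the
optimal trace and the optimizers in that range. We determine both, and we
locate the transition separately for each alphabet.

\begin{theorem}[All orders and all alphabets; Theorem A]\label{thm:main}
Let $d\ge3$ and $\alpha>1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The function $F_{\alpha,d}$ is the least concave majorant of the
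curves $\lambda\mapsto(C_s(\lambda),S_s(\lambda))$, $1\le s\le d/2$.
At each budget it is attained by ARR, by one subset-selection channel, or
by a visible mixture of two subset-selection channels of consecutive
sizes. The normalized columns of every optimal channel lie in at most two
permutation orbits.
\item There are numbers $\infty=\alpha_3>\alpha_4>\alpha_5>\cdots>2$ such
that randomized response is optimal at every finite budget if and only if
$\alpha\le\alpha_d$. If $\alpha>\alpha_d$, the budgets at which it is not
optimal form one bounded open interval, bounded away from zero. Moreover,
\begin{equation}\label{eq:asymptotic}
\alpha_d=2+\frac{4(\sqrt2-1)}{\log2}\cdot\frac{1+o(1)}{\sqrt d}
\qquad(d\to\infty).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
For $\alpha\le2$ part (i) is the result of \cite{shvets} quoted above.
For $\alpha>2$ it is contained in Theorem~\ref{thm:frontier}.
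Part (ii) is Theorem~\ref{thm:critical}.
\end{proof}

The critical order two of \cite{shvets} is thus the limit of the numbers
$\alpha_d$, and every fixed alphabet has a strictly larger one. By
\eqref{eq:asymptotic}, the smallest alphabet on which randomized response
fails has size asymptotic to $c_0(\alpha-2)^{-2}$ as $\alpha\downarrow2$,
where $c_0=16(\sqrt2-1)^2/\log^22\approx5.71$. The construction in
\cite[Theorem~C]{shvets} needs a size exponential in $1/(\alpha-2)$.

\subsection{The method and its statistical consequences}
The central problem is to minimize
$\sum_ia_i^\alpha\cdot\sum_ia_i^{1-\alpha}$ over positive vectors with
prescribed sum and sum of squares. Up to order two, the Lagrange equation
has at most two roots. Above order two it can have three, and the usual
exchange of two equal coordinates does not exclude a vector with exactly
one coordinate at the middle root. We exclude it by moving all three
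levels together. The second variation in that direction is bounded by a
function that is affine in each of the two reciprocal outer
multiplicities. It therefore suffices to check the four corners of a
square, which we do with inequalities for complete symmetric functions of
real degree. The remaining analysis concerns the curves
\eqref{eq:curves} and is elementary.

As a consequence, $(d-1)^2/(nF_{\alpha,d}(C))$ is the exact minimax risk of
unbiased estimation from $n$ users at every order. It is also the
asymptotic minimax risk of all estimators whenever
$nF_{\alpha,d}(C)/d^3\to\infty$. The parameters $\alpha,d,C$ may all vary
with $n$, and the users may interact sequentially
(Theorem~\ref{thm:risk}).

\subsection{Relation to earlier work}
R\'enyi differential privacy is due to Mironov \cite{mironov}; for the
local version see Duchi and Ruan \cite{duchi-ruan}. The closest work is
\cite{shvets}. From it we take the formulation by anchored laws, the
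average cost, the strategy of fixing the second moment, and the formulas
\eqref{eq:curves}. Thinning at order two appeared earlier in
\cite{shvets-growing}.

Subset selection was introduced for pure local privacy by Wang et al.\
\cite{wang} and by Ye and Barg \cite{ye-barg}. Its exact optimality in
that setting is studied in
\cite{ye-barg-sharp,park-nam-lee,gentle,pan,nam-park-lee}. Under a pure
cap the admissible columns form a polytope, and two-valued columns arise
as its vertices, as in the staircase mechanisms of Kairouz, Oh, and
Viswanath \cite{kov}. A finite-order constraint provides no such polytope.

Counting the roots of a Lagrange equation is a standard device for
comparing entropies; see Harremo\"es and Tops\o e \cite{harremoes-topsoe}
and Berry and Sanders \cite{berry-sanders}. In those problems a single
intermediate coordinate does occur at extremizers, so its exclusion here
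requires a separate argument. Complete symmetric functions of real degree
are treated by B\"ottcher, Garcia, Omar, and O'Neill \cite{bgoo}. Our
statistical lower bounds use the Cram\'er--Rao and van Trees inequalities
\cite{gill-levit} in the manner of Barnes, Chen, and \"Ozg\"ur
\cite{barnes} and of \cite{shvets}, and we claim no novelty for that
method.

\section{Templates and average cost}\label{sec:setup}

Throughout, $\beta=\alpha-1$ and $P_q(a)=\sum_ia_i^q$. A \emph{template} is
a point of $\cK_d=\{a\in\R_+^d:P_1(a)=d\}$. Given a channel, let
$\bar W=d^{-1}\sum_iW_i$ and $a_i=dW_i/d\bar W$. The law $\nu$ of $a$ under
$\bar W$ is a probability measure on $\cK_d$ with mean $\one$. Such
measures are called \emph{anchored laws}. Each of them arises from the
channel $W_i(da)=a_i\,\nu(da)$, and $\nu$ determines the channel up to
input-independent refinement of the output \cite[Proposition~2.1]{shvets}.

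The privacy constraint says that the directed costs
\[
E_{ij}(\nu)=\int a_j^\alpha a_i^{-\beta}\,d\nu-1\qquad(i\ne j)
\]
are at most $C$. This forces all coordinates to be positive almost
surely. The information trace is $\int S\,d\nu$, where $S(a)=P_2(a)-d$,
and $F_{\alpha,d}(C)$ is its supremum under the constraint. For positive
templates put
\begin{equation}\label{eq:cost}
c(a)=\frac{P_\alpha(a)P_{-\beta}(a)-d^2}{d(d-1)}
=\frac1{d(d-1)}\sum_{i<j}\psi(a_i,a_j),
\end{equation}
where
\[
\psi(l,h)=h^\alpha l^{-\beta}+l^\alpha h^{-\beta}-h-l=l\,H(h/l),\qquad
H(\lambda)=(\lambda^\alpha-1)(1-\lambda^{-\beta}).
\]
The function $c$ is nonnegative and tends to infinity at the boundary of
$\cK_d$, where we set $c=\infty$. Summation over ordered pairs shows that
$\int c\,d\nu$ is the average of the $E_{ij}(\nu)$. If $\nu$ is
exchangeable, each $E_{ij}(\nu)$ equals this average.

A \emph{two-level template} of size $s$ and ratio $\lambda>1$ has $s$
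coordinates equal to $\lambda l$ and $d-s$ coordinates equal to $l$. It
has $S=S_s(\lambda)$ and $c=C_s(\lambda)$, and the uniform law on its
permutation orbit is subset selection. Templates of size one are
\emph{singletons}. The constant template $\one$ corresponds to the constant
channel, and we give it size zero.

\section{Reduction to two levels}\label{sec:reduction}

\subsection{Complete symmetric functions of real degree}
Write $[x_1,\ldots,x_k]f$ for a divided difference, with repeated nodes
allowed; the standard facts used below are in \cite{deboor}. For a list
$X=(x_1,\ldots,x_k)$ of positive numbers and $q\in\R$, define
\[
Z_q(X)=[x_1,\ldots,x_k]\,t^{q+k-1}.
\]
This function is symmetric and homogeneous of degree $q$. We write $(X,x)$
and $(X,X)$ for concatenated lists. The Leibniz rule and differentiation
in a node give
\begin{equation}\label{eq:recurrence}
Z_q(X,x)=Z_q(X)+xZ_{q-1}(X,x),\qquad
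\partial_jZ_q(X)=Z_{q-1}(X,x_j).
\end{equation}
The Hermite--Genocchi formula expresses $[x_1,\ldots,x_k]f$ as the integral
of $f^{(k-1)}(\sum_j\omega_jx_j)$ over the standard simplex. Integrating
along rays turns it into
\begin{equation}\label{eq:moment}
Z_q(X)=\frac{\E Y^q}{\Gamma(q+1)},\qquad Y=\sum_jx_j\xi_j,\qquad q>-1,
\end{equation}
where $\xi,\xi_1,\xi_2,\ldots$ denote independent standard exponential
variables. Superadditivity of $t^q$ then shows that
\begin{equation}\label{eq:ZP}
Z_q(X)\ge P_q(X)\qquad(q\ge1),
\end{equation}
strictly if $q>1$ and $k\ge2$.

For $q>-1$ we call $k_j=x_j\partial_j\log Z_q(X)$ the \emph{elasticities}
of $Z_q(X)$. They are invariant under scaling of $X$. By Euler's identity
and \eqref{eq:recurrence},
\begin{equation}\label{eq:elasticity}
\sum_jk_j=q,\qquad
1+k_j=\frac{Z_q(X,x_j)}{Z_q(X)}=\frac{\E(Y+x_j\xi)^q}{\E Y^q}.
\end{equation}
Hence $k_j>-1$, and $k_j$ has the sign of $q$. If $q\ge0$, a larger entry
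of $X$ has an elasticity at least as large.

\begin{lemma}[Three variables]\label{lem:Z}
Let $X=(x_1,x_2,x_3)$ with $1=x_1>x_2>x_3>0$, and put $p_q=P_q(X)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $q\ge1$, then $k_3/x_3\le k_2/x_2$, $\ k_1\le q/p_q$, and
$k_2\ge qx_2^q/(1+2x_2^q)$.
\item If $q\ge1$, then $p_qZ_q(X,X)\le(q+p_q)Z_q(X)^2$.
\item If $q>2$, then $p_{q+3}Z_{q-3}(X,X)\le(q-2)Z_q(X)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $k_j/x_j=q\,\E(Y+x_j\xi)^{q-1}/\E Y^q$. As $x_j$ runs through
the entries in increasing order, this quantity does not decrease, whereas
$k_j/x_j^q=q\,\E(Y/x_j+\xi)^{q-1}/\E Y^q$ does not increase. Therefore
$q=\sum_jk_j\ge k_1p_q$ and $q\le k_2x_2^{-q}+2k_2$.

(b) Let $q\ge0$. Pr\'ekopa's theorem \cite{prekopa} states that marginals
of log-concave functions are log-concave. It shows that
$\varphi(t)=\E(\xi+t)^q$ is log-concave on $[0,\infty)$, so
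$\varphi(t+t')\varphi(0)\le\varphi(t)\varphi(t')$. Substitute
$t=x_2\xi_2+x_3\xi_3$ and an independent copy $t'$ of $Y$, and take
expectations. By \eqref{eq:moment},
\begin{equation}\label{eq:submodular}
Z_q(X,X)\le Z_q(X)\,Z_q(X,1)\qquad(q\ge0).
\end{equation}
Since $Z_q(X,1)=(1+k_1)Z_q(X)$, part (a) gives the claim.

(c) Suppose first that $q\ge3$. Part (a) at degree $q-2$ gives
\[
Z_{q-3}(X,1)=\partial_1Z_{q-2}(X)\le(q-2)Z_{q-2}(X)/p_{q-2}.
\]
Insert this into \eqref{eq:submodular} at degree $q-3$. Then use
$p_{q+3}\le p_{q-2}$ and
$Z_{q-3}(X)\le Z_{q-2}(X)\le Z_q(X)$; the latter inequalities follow from
\eqref{eq:recurrence} with $x=1$.

If $2<q<3$, the degree $q-3$ lies in $(-1,0)$, so deleting entries
increases \eqref{eq:moment}. Thus $Z_{q-3}(X,X)\le Z_{q-3}(1,1)=q-2$.
Also $p_{q+3}\le p_q^2\le Z_q(X)^2$ by \eqref{eq:ZP}.
\end{proof}

\subsection{Three inequalities on three nodes}
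Fix $\alpha>2$, so that $\beta>1$, and let $0<l<m<h$. Below, $z$ ranges over
these three nodes. We have $[l,m,h]f=\sum_zw_zf(z)$ with
\[
w_l=\frac1{(m-l)(h-l)},\qquad w_h=\frac1{(h-m)(h-l)},\qquad
w_m=-w_l-w_h.
\]
Put $N=(l,m,h)$, $N^{-1}=(1/l,1/m,1/h)$, and $\gamma=1/(lmh)$. Lagrange's
formula for divided differences gives
\[
[z_1,\ldots,z_k]\,t^{-\alpha}
=\frac{(-1)^{k-1}}{z_1\cdots z_k}Z_\beta(1/z_1,\ldots,1/z_k),
\]
first for distinct nodes and then by continuity. Define
\begin{gather*}
I=[l,m,h]\,t^\beta=Z_{\beta-2}(N)>0,\qquad
J=[l,m,h]\,t^{-\alpha}=\gamma Z_\beta(N^{-1})>0,\\
A_z=\partial_z\log I=\frac{u_z}z,\qquad
B_z=-\partial_z\log J=\frac{1+v_z}z,\qquad G_z=A_z+B_z.
\end{gather*}
Here $u_z$ and $v_z$ are the elasticities of $Z_{\beta-2}(N)$ and
$Z_\beta(N^{-1})$. By \eqref{eq:elasticity},
\[
G_z>0,\qquad v_l\ge v_m\ge v_h>0,\qquad B_l>B_m>B_h.
\]
Since $\sum_zw_z[l,m,h,z]f=[l,l,m,m,h,h]f$, we also have
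\begin{equation}\label{eq:sigmas}
\Sigma_A:=\sum_zw_zA_z=\frac{Z_{\beta-5}(N,N)}{Z_{\beta-2}(N)},\qquad
\Sigma_B:=\sum_zw_zB_z=\gamma\,\frac{Z_\beta(N^{-1},N^{-1})}{Z_\beta(N^{-1})}.
\end{equation}
Finally, let $U_1=P_\alpha(N)$, $V_1=P_{-\beta}(N)$, and
\[
(c_1,c_2)=
\begin{cases}
(0,\,2),&1<\beta\le4,\\
\bigl((\beta-4)/\alpha,\ (\beta+3)/\beta\bigr),&\beta>4.
\end{cases}
\]
In both cases $0\le c_1<1$, $c_2>0$, and $c_1+c_2\le2$.

\begin{proposition}[Corner inequalities]\label{prop:corners}
For all $\alpha>2$ and $0<l<m<h$,
\begin{align}
w_lG_l+w_mG_m+w_hG_h&<c_1\frac{\alpha I}{U_1}+c_2\frac{\beta J}{V_1},
\label{eq:T1}\\
w_mG_m+w_hG_h&<c_1\frac{\alpha I-l^{\alpha+\beta}\beta J}{U_1},
\label{eq:T2}\\
w_lG_l+w_mG_m&<c_2\frac{\beta J-h^{-\alpha-\beta}\alpha I}{V_1}.
\label{eq:T3}
\end{align}
\end{proposition}

\begin{proof}
Every term is homogeneous of degree $-3$ in the nodes, so we may rescale
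them as convenient.

\emph{Proof of \eqref{eq:T1}.}
Let $X=(1,l/m,l/h)$, $p=P_\beta(X)\in(1,3)$, and $\zeta=Z_\beta(X)/p$.
Then $J/V_1=\gamma\zeta$, and $\zeta>1$ by \eqref{eq:ZP}. Minkowski's
inequality in \eqref{eq:moment} and Lemma~\ref{lem:Z}(b) give, respectively,
\begin{equation}\label{eq:SigmaB}
\Sigma_B\le2^\beta\gamma,\qquad
\Sigma_B\le(\beta+p)\gamma\zeta<(\beta+3)J/V_1.
\end{equation}
If $\beta>4$, Lemma~\ref{lem:Z}(c), with $q=\beta-2$ and the list
$(1,m/h,l/h)$, gives $\Sigma_A\le(\beta-4)I/U_1$. This proves \eqref{eq:T1}
in that case.

Now let $\beta\le4$. We must show that
$\Sigma_A+\Sigma_B<2\beta\gamma\zeta$. With
$L=\omega_1l+\omega_2m+\omega_3h$, the Hermite--Genocchi formula and the
identity $I\Sigma_A=\partial_l\partial_m\partial_hI$ give
\[
\Sigma_A=(\beta-2)(\beta-3)(\beta-4)\,
\frac{\int\omega_1\omega_2\omega_3L^{\beta-5}\,d\omega}
{\int L^{\beta-2}\,d\omega}.
\]
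Thus $\Sigma_A\le0$ for $\beta\in(1,2]\cup[3,4]$. On the first interval use
\eqref{eq:SigmaB} with $2^\beta\le2\beta$. On the second use it with
$\beta+3\le2\beta$.

For $2<\beta<3$ the prefactor is at most $1/2$, and
$\omega_1\omega_2\omega_3\le\gamma L^3/27$ by the arithmetic--geometric
mean inequality. Hence $\Sigma_A\le\gamma/54$. If $p\le7/4$, the claim
follows from $1/54+(\beta+7/4)\zeta<2\beta\zeta$. If $p>7/4$, then
\eqref{eq:recurrence} and \eqref{eq:ZP} give
\[
Z_\beta(X)=Z_\beta(l/m,l/h)+Z_{\beta-1}(X)\ge(p-1)+p,
\]
so $\zeta>10/7$. It remains to note that $2^\beta+1/54<20\beta/7$ on
$[2,3]$. This holds at both endpoints, and the left side is convex.

We record that in all cases with $\beta\ge3$ we have shown
\begin{equation}\label{eq:SigmaA}
\Sigma_A\le c_1\alpha I/U_1.
\end{equation}

\emph{Proof of \eqref{eq:T2}.}
Write $G_z=(1+u_z)/z+v_z/z$. If $\beta\le3$, the function
$z\mapsto(Y+z\xi)^{\beta-2}/z$ is decreasing, so \eqref{eq:elasticity}
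gives $G_h\le G_m$. Therefore
$w_mG_m+w_hG_h=w_h(G_h-G_m)-w_lG_m<0$, as required.

If $\beta>3$, then $A_l\ge0$. From \eqref{eq:SigmaA} and $B_h<B_m$ we get
\[
w_mG_m+w_hG_h<c_1\alpha I/U_1-w_lB_m.
\]
Normalize $l=1$. Since $c_1<1$, it suffices to prove
$w_lB_m\ge\beta J/U_1$. We have $J=w_l(1-\ell(1))$, where $\ell$ is the
affine interpolant of $t^{-\alpha}$ at $m$ and $h$. As $\ell$ is
decreasing, $\ell(1)>0$, and so $J<w_l$. Lemma~\ref{lem:Z}(a) gives
$v_m\ge\beta/(m^\beta+2)$. Using $2m\le1+m^\alpha$, we conclude that
\[
B_m\ge\frac\beta{m^\alpha+2m}\ge\frac\beta{1+2m^\alpha}\ge\frac\beta{U_1}.
\]

\emph{Proof of \eqref{eq:T3}.}
Normalize $h=1$. We have $I=w_h(1-\ell(1))$, where now $\ell$ interpolates
$t^\beta$ at $l$ and $m$. By convexity its slope is at least
$m^{\beta-1}$, so $\ell(1)\ge m^{\beta-1}$. Thus
\begin{equation}\label{eq:IV}
I\le w_h(1-m^{\beta-1}),\qquad V_1\ge1+2m^{-\beta}.
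\end{equation}

Let $\beta\le4$. In view of \eqref{eq:T1}, it suffices to prove
$2\alpha I/V_1\le w_hG_h$. By \eqref{eq:IV},
\[
\frac{2\alpha I}{w_hV_1}\le\alpha m^\beta(1-m^{\beta-1})
\le\alpha(\beta-1)m^\beta\log\frac1m
\le\frac{\alpha(\beta-1)}{e\beta}.
\]
On the other hand, $G_h>1+u_h$. If $\beta\le2$, the $u_z$ are nonpositive
with sum $\beta-2$, so $1+u_h\ge\beta-1$. This is enough because
$\alpha<e\beta$. If $2<\beta\le4$, then $u_h$ is the largest of the $u_z$,
so $1+u_h\ge\alpha/3$. This is enough because
$(\beta-1)/(e\beta)\le3/(4e)<1/3$.

Let $\beta>4$. Lemma~\ref{lem:Z}(a) gives $A_l\le A_m$, so
$w_lA_l+w_mA_m\le-w_hA_m$. Together with \eqref{eq:SigmaB}, this yields
\[
w_lG_l+w_mG_m<c_2\beta J/V_1-w_h(A_m+B_h).
\]
Put $x=m^\beta\le m^{\beta-2}$. The same lemma gives
$A_m\ge u_m\ge(\beta-2)x/(1+2x)$, while $B_h\ge1\ge3x/(1+2x)$.
Consequently, by \eqref{eq:IV} and $c_2\le7/4$,
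\[
A_m+B_h\ge\frac{\alpha x}{1+2x},\qquad
\frac{c_2\alpha I}{w_hV_1}\le\frac74\cdot\frac{\alpha x(1-x)}{2+x}.
\]
The first bound exceeds the second because
$4(2+x)-7(1-x)(1+2x)=14x^2-3x+1>0$.
\end{proof}

\subsection{The second variation}

\begin{theorem}[Two-level reduction; Theorem B]\label{thm:two-level}
Let $d\ge3$, $\alpha>2$, and $0<S_0<d(d-1)$. Every local minimizer of $c$
among positive templates with $S=S_0$ is a two-level template.
\end{theorem}

\begin{proof}
Let $a$ be a local minimizer, and put $U=P_\alpha(a)$ and $V=P_{-\beta}(a)$.
It locally minimizes $\log P_\alpha+\log P_{-\beta}$ subject to fixed $P_1$
and $P_2$. These constraints are regular because $a$ is not constant.
Hence there are multipliers $\mu_0,\mu_1$ such that every $a_i$ is a zero of
\[
g(t)=\frac{\alpha t^\beta}U-\frac{\beta t^{-\alpha}}V-\mu_0-\mu_1t.
\]
The second-order necessary condition is that
\begin{equation}\label{eq:Q}
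Q(\delta)=\sum_ig'(a_i)\delta_i^2
-\Bigl(\frac\alpha U\sum_ia_i^\beta\delta_i\Bigr)^2
-\Bigl(\frac\beta V\sum_ia_i^{-\alpha}\delta_i\Bigr)^2\ge0
\end{equation}
for every $\delta$ orthogonal to $\one$ and $a$. The function
\[
g''(t)=\alpha\beta t^{-\alpha-2}
\Bigl[\frac{(\beta-1)t^{\alpha+\beta}}U-\frac{\alpha+1}V\Bigr]
\]
has exactly one positive zero. By Rolle's theorem, $a$ has at most three
distinct coordinates.

Suppose that it has three, $l<m<h$, and use the notation of the preceding
subsection. The equation $[l,m,h]g=0$ says that
\[
\Lambda:=\frac{\alpha I}U=\frac{\beta J}V>0.
\]
Since $g$ vanishes at the nodes, $w_zg'(z)=[l,m,h,z]g=\Lambda G_z$. In
particular $g'(m)<0$. If two coordinates $a_i,a_j$ were equal to $m$, then
$Q(e_i-e_j)=2g'(m)<0$. So the multiplicities $(n_l,n_m,n_h)$ equal
$(r,1,s)$ for some $r,s\ge1$. Put $\rho=1/r$ and $\sigma=1/s$.

Define $\delta_i=w_z/n_z$ when $a_i=z$. This vector is orthogonal to $\one$
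and $a$, because second divided differences annihilate affine functions.
Each of the two squares in \eqref{eq:Q} equals $\Lambda^2$, so
\begin{equation}\label{eq:QLambda}
Q(\delta)/\Lambda=\rho w_lG_l+w_mG_m+\sigma w_hG_h-2\Lambda.
\end{equation}
Since $rl^{-\beta}\le V$ and $sh^\alpha\le U$, we have
\begin{align*}
U&\le sU_1+(r-1)l^\alpha\le sU_1+(1-\rho)l^{\alpha+\beta}V,\\
V&\le rV_1+(s-1)h^{-\beta}\le rV_1+(1-\sigma)h^{-\alpha-\beta}U.
\end{align*}
Multiplying by $\Lambda$ and rearranging gives
\[
\Lambda\ge\sigma\,\frac{\alpha I-(1-\rho)l^{\alpha+\beta}\beta J}{U_1},
\qquad
\Lambda\ge\rho\,\frac{\beta J-(1-\sigma)h^{-\alpha-\beta}\alpha I}{V_1}.
\]
Because $c_1+c_2\le2$, the quantity \eqref{eq:QLambda} is at most
\begin{align*}
\Phi(\rho,\sigma)={}&\rho w_lG_l+w_mG_m+\sigma w_hG_h\\
&-c_1\sigma\,\frac{\alpha I-(1-\rho)l^{\alpha+\beta}\beta J}{U_1}
-c_2\rho\,\frac{\beta J-(1-\sigma)h^{-\alpha-\beta}\alpha I}{V_1}.
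\end{align*}
For fixed nodes, $\Phi$ is affine in each argument, so its maximum on
$[0,1]^2$ is attained at a corner. We have $\Phi(0,0)=w_mG_m<0$. The values
$\Phi(1,1)$, $\Phi(0,1)$, and $\Phi(1,0)$ are negative by \eqref{eq:T1},
\eqref{eq:T2}, and \eqref{eq:T3}, respectively. Thus $Q(\delta)<0$, which
contradicts \eqref{eq:Q}.
\end{proof}

\section{The exact frontier above order two}\label{sec:frontier}

Throughout this section $\alpha>2$.

\subsection{The subset curves}
It is useful to treat the fraction $p=s/d$ as a real variable. For
$0<p<1$ and $0<v<(1-p)/p$ put
\[
h=1+\sqrt{v(1-p)/p},\qquad l=1-\sqrt{vp/(1-p)},\qquad
\cC(p,v)=p(1-p)\psi(l,h).
\]
Set $\cC(p,v)=\infty$ for larger $v$. The two-level template of size $s$
with $S=dv$ has levels $l,h$ and cost $c=\frac d{d-1}\cC(s/d,v)$.
With $\lambda=h/l$ and $R(\lambda)=H(\lambda)/(\lambda-1)^2$, direct
substitution gives
\begin{equation}\label{eq:ratio}
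\frac1{\lambda-1}=\sqrt{\frac{p(1-p)}v}-p,\qquad
\cC=vR(\lambda)\bigl[1+p(\lambda-1)\bigr]
=\sqrt{vp(1-p)}\,(\lambda-1)R(\lambda).
\end{equation}
We also use the coordinates $\lambda=e^{2y}$, $(1-p)/p=e^{2\vartheta}$, and
$\phi=\vartheta-y$, in which
\begin{equation}\label{eq:hyperbolic}
\sqrt v=\frac{\sinh y}{\cosh\phi},\quad
\sqrt{lh}=\frac{\cosh\vartheta}{\cosh\phi},\quad
e^yR=\frac{\sinh\alpha y\,\sinh\beta y}{\sinh^2y},\quad
\cC=v\,e^yR\,\frac{\cosh\phi}{\cosh\vartheta}.
\end{equation}
In particular, $(\lambda-1)R(\lambda)=2\sinh\alpha y\sinh\beta y/\sinh y$
is strictly increasing. Let
\[
M(y)=\frac d{dy}\log(e^yR)=\alpha\coth\alpha y+\beta\coth\beta y-2\coth y.
\]
This function increases from $0$ to $2\alpha-3>1$, with $M'>0$ and $M''<0$.
Indeed, the two signs follow from $\alpha,\beta>1$ and the fact that
$t^2/\sinh^2t$ and $t^3\cosh t/\sinh^3t$ are strictly decreasing. The latter
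fact is equivalent to $3\sinh2t<2t(2+\cosh2t)$, which follows by comparing
power series.

\begin{lemma}[Shape of the cost surface]\label{lem:shape}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For fixed $p$, the function $\cC(p,\cdot)$ increases from $0$ to
$\infty$. It is strictly concave on an initial interval, which is nonempty
exactly when $p<1/2$, and strictly convex afterwards.
\item For fixed $v>0$, the function $\cC(\cdot,v)$ decreases strictly up to
a point $p^*(v)$ and then increases strictly as long as it is finite. Here
\begin{equation}\label{eq:pstar}
p^*(v)=\frac{M-1}{M-1+e^{2y}(M+1)},\qquad
v=(1-M^{-2})\sinh^2y,\qquad M=M(y)>1.
\end{equation}
Also, $\cC(p,v)<\cC(1-p,v)$ whenever $p<1/2$ and $\cC(p,v)<\infty$.
\item The function $\cC^*(v)=\cC(p^*(v),v)$ is strictly convex.
\item If $0<p<p'\le1/2$, the set $\{v:\cC(p',v)<\cC(p,v)\}$ is an interval,
possibly empty.
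\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both levels are affine in $t=\sqrt v$, and $h'l-hl'$ is constant.
We have
$(h^\alpha l^{-\beta})''=\alpha\beta h^{\alpha-2}l^{-\alpha-1}(h'l-hl')^2$,
and likewise with $h$ and $l$ exchanged. By \eqref{eq:hyperbolic},
$\cC_{tt}$ is therefore a positive constant multiple of
\[
\cosh^3(\vartheta-y)\cosh\bigl((2\alpha-1)y\bigr).
\]
Since $\cC=O(t^2)$, it follows that $\cC$ is increasing. The displayed
function is strictly log-convex in $y$, with logarithmic derivative
$-3\tanh\vartheta$ at zero, and $y$ increases with $t$. Thus $\cC_{ttt}$ is
negative and then positive if $\vartheta>0$, and positive otherwise.
The function $4t^3\cC_{vv}=t\cC_{tt}-\cC_t$ vanishes at zero and has
derivative $t\cC_{ttt}$. It cannot remain negative, because $\cC\to\infty$
as $v\uparrow(1-p)/p$. So it has the asserted sign pattern.

(b) At fixed $v$ we have $dy/d\phi=\tanh y\tanh\phi>-1$. Hence $p$ is a
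strictly decreasing function of $\phi\in\R$. The addition formula for
$\tanh$ and \eqref{eq:hyperbolic} give
\[
\frac d{d\phi}\log\cC=\bigl(M(y)\tanh\phi-1\bigr)\tanh y.
\]
This is negative for $\phi\le0$. For $\phi>0$ the product $M(y)\tanh\phi$
increases strictly from $0$ to $2\alpha-3$. So there is a unique minimum,
at $\tanh\phi=1/M(y)$, and this equation is \eqref{eq:pstar}. For the last
assertion, \eqref{eq:ratio} shows that replacing $p<1/2$ by $1-p$ increases
$\lambda$, and hence $\cC$.

(c) In \eqref{eq:pstar}, $v$ is a smooth function of $y$ with positive
derivative, so $p^*$ is smooth. Since $\partial_p\cC$ vanishes at $p^*(v)$,
we may compute the derivative of $\cC^*$ by varying $\phi$ at fixed $y$.
With $T=\tanh y$, the result is
\[
\frac{d\log\cC^*}{d\log v}=\frac{\tanh\phi+\tanh\vartheta}{2\tanh\phi}
=\frac12\Bigl(1+M\,\frac{1+MT}{M+T}\Bigr).
\]
For $M>1$ this exceeds one and increases strictly in both $M$ and $T$,
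hence in $v$. It follows that $\cC^*(v)/v$ is increasing. The derivative
of $\cC^*$ is the product of these two positive increasing functions.

(d) Put
\begin{equation}\label{eq:kappa}
\kappa=\sqrt{\frac{p'(1-p')}{p(1-p)}}>1,\qquad b=p'-\kappa p>0.
\end{equation}
Let $\lambda,\lambda'$ be the ratios for $p,p'$ at the same $v$, and put
$t=1/(\lambda-1)$, which decreases with $v$. By \eqref{eq:ratio},
$1/(\lambda'-1)=\kappa t-b$. Moreover, $\cC(p',v)<\cC(p,v)$ exactly when
$t>b/\kappa$ and
\[
D(t):=j(\kappa t-b)-\kappa j(t)>0,\qquad\text{where }
j(t)=\frac t{R(1+1/t)}.
\]
The function $j$ is increasing. Thus $D(t)<0$ when $\kappa t-b\le t$.

We have $j''(t)=t^{-3}(1/R)''(1+1/t)$ and
\[
(1/R)''(\lambda)=\frac{M(y)^2-M'(y)-1}{4\lambda^2R(\lambda)}.
\]
The numerator increases strictly with $y$, from a negative to a positive
value. Hence $j'$ increases up to some $t_0$ and decreases afterwards.
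On the range where $\kappa t-b>t$, consider
$D'(t)=\kappa[j'(\kappa t-b)-j'(t)]$. It is positive while
$\kappa t-b\le t_0$, negative once $t\ge t_0$, and decreasing in between.
So $D$ is unimodal on this range, and $\{D>0\}$ is an interval.
\end{proof}

Part (a) has two consequences. First, for any $\eta$ the function
$\cC(p,v)-\eta v$ has at most one local minimum in $v>0$. Second, if
$p<1/2$, then $\cC(p,v)/v$ decreases strictly and then increases strictly
to infinity, and its minimum lies in the convex part of the curve. To see
this, note that $v\cC_v-\cC$ vanishes at zero and has derivative
$v\cC_{vv}$. Taking $p=1/d$, we let $\lambda_*$ be the unique minimizer of
$R(\lambda)(d+\lambda-1)$ and put
\[
C_*=C_1(\lambda_*),\qquad K=S_1(\lambda_*)/C_*.
\]

\subsection{The global bound and all optimizers}
For $\mu>0$, let $\Psi(\mu)$ be the maximum of $S-\mu c$ on $\cK_d$, and let
$\cT_\mu$ be the set of maximizers. The maximum is attained because $c$
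tends to infinity at the boundary.

\begin{theorem}[The frontier and its optimizers; Theorem C]
\label{thm:frontier}
Let $d\ge3$, $\alpha>2$, and $0<C<\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $\cT_K$ consists of $\one$ and the singletons of ratio
$\lambda_*$. For $\mu<K$, the set $\cT_\mu$ is one two-level orbit or the
union of two such orbits of consecutive sizes. An orbit with $S=dv>0$ in
$\cT_\mu$ has size at most $d/2$, equal to $\lfloor dp^*(v)\rfloor$ or
$\lceil dp^*(v)\rceil$.
\item The frontier is
\begin{equation}\label{eq:frontier}
F_{\alpha,d}(C)=\min_{0<\mu\le K}\ \max_{1\le s\le d/2}\ \max_{\lambda\ge1}\
\bigl\{S_s(\lambda)+\mu\,[C-C_s(\lambda)]\bigr\}.
\end{equation}
Let $\mu$ attain the minimum. An anchored law is optimal if and only if it
is carried by $\cT_\mu$ and all its directed costs equal $C$. Some mixture
of the uniform laws on the orbits of $\cT_\mu$ is optimal.
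\item For $C\le C_*$ the unique optimal law is ARR with ratio $\lambda_*$
and activation probability $C/C_*$. For all sufficiently large $C$ the
unique optimal law is GRR.
\item Let $s(C)$ be the least $s$ for which some optimal law uses only
sizes at most $s$. For each $s\ge1$, the set $\{C:s(C)>s\}$ is an interval,
possibly empty. Thus the required subset size first rises and then falls
back to one as the budget grows.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) A nonconstant element of $\cT_\mu$ minimizes $c$ at its own value of
$S$. By Theorem~\ref{thm:two-level} it has two levels, and
Lemma~\ref{lem:shape}(b) gives the assertions about its size.
By \eqref{eq:ratio},
\[
\frac{S_s(\lambda)}{C_s(\lambda)}
=\frac{d(d-1)}{R(\lambda)[d+s(\lambda-1)]}\le K\qquad(\lambda>1),
\]
with equality only for $s=1$ and $\lambda=\lambda_*$. This identifies
$\cT_K$ and shows that $\Psi(\mu)=0$ for $\mu\ge K$. For $\mu<K$ we have
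$\Psi(\mu)>0$, so $\one\notin\cT_\mu$.

Fix $\mu<K$. The orbits in $\cT_\mu$ correspond to the minimizers of
\[
L(p,v)=\cC(p,v)-\frac{d-1}\mu\,v
\]
over $v>0$ and $p\in\{1/d,\ldots,(d-1)/d\}$. By Lemma~\ref{lem:shape}(a),
each size contributes at most one orbit. Suppose that $(p_1,v_1)$ and
$(p_2,v_2)$ are minimizers with $p_2\ge p_1+2/d$. Join them by the following
path. Move at fixed $v_1$ from $p_1$ to $p^*(v_1)$, follow the graph of
$p^*$ to $v_2$, and move at fixed $v_2$ to $p_2$. By
Lemma~\ref{lem:shape}(b) and (c), $L$ is strictly below the minimum value at
every point of this path other than its two ends. But the path contains a
point with $p=p_1+1/d$, a contradiction.

(ii) By (i), the inner double maximum in \eqref{eq:frontier} equals
$\mu C+\Psi(\mu)$. The function $\Psi$ is convex. Its one-sided derivatives
at $\mu$ are the negatives of the largest and smallest costs on $\cT_\mu$,
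by the usual formula for a maximum of affine functions over a compact set.
(Locally uniformly in $\mu$, we may restrict to the compact set where
$c\le d(d-1)/\mu$.)

As $\mu\downarrow0$, we have $\Psi(\mu)\to d(d-1)$. Hence the traces on
$\cT_\mu$ tend to $d(d-1)$, and the costs tend to infinity. For $\mu\ge K$
the function $\mu C+\Psi(\mu)$ is strictly increasing. It therefore has a
minimizer in $(0,K]$, and $\mu$ is a minimizer exactly when $C$ lies
between the smallest and largest costs on $\cT_\mu$.

For such a $\mu$, every feasible law satisfies
\[
\int S\,d\nu\le\Psi(\mu)+\mu\int c\,d\nu\le\Psi(\mu)+\mu C.
\]
The first inequality is an equality exactly when $\nu$ is carried by
$\cT_\mu$. The second is an equality exactly when all directed costs
equal $C$, because each is at most $C$ and $\int c\,d\nu$ is their average.
A mixture of the uniform orbit laws with mean cost $C$ is anchored and
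exchangeable, so it meets both conditions. This proves
\eqref{eq:frontier}. The right side is a concave majorant of the subset
curves, and its graph consists of convex combinations of their points.
It is therefore the least concave majorant.

(iii) For $C\le C_*$ we may take $\mu=K$. As $C\to\infty$, the minimizing
$\mu$ tends to zero, so the traces on $\cT_\mu$ tend to $d(d-1)$. Sizes
$s\ge2$ have $S<d(d-2)/2$, so only singletons remain. In both cases,
anchoring forces equal masses on the $d$ points of the singleton orbit,
and the cost fixes their total mass.

(iv) We may assume $s+1\le d/2$, since otherwise the set is empty. Let
$\cZ$ be the set of pairs $(c(a),S(a))$ with $a\in\cT_\mu$ for some
$\mu\le K$. It lies on the graph of the strictly increasing function
$F_{\alpha,d}$. Call a point of $\cZ$ \emph{large} if every template
realizing it has size greater than $s$. By Lemma~\ref{lem:shape}(b), a
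point with trace $dv>0$ is large exactly when
$\cC((s+1)/d,v)<\cC(s/d,v)$. By Lemma~\ref{lem:shape}(d), every point of
$\cZ$ between two large points is large.

Parts (i) and (ii) leave two possibilities for $(C,F_{\alpha,d}(C))$.
Either it belongs to $\cZ$, and optimal laws use only templates realizing
it. Or it lies strictly between two consecutive points of $\cZ$, and every
optimal law gives positive mass to both. Hence $\{C:s(C)>s\}$ consists of
the costs of the large points together with the gaps adjacent to them.
This set is an interval.
\end{proof}

\begin{remark}[Block designs]
Suppose that $\cT_\mu$ is one orbit of size $s$. A law on it is a random
$s$-subset $A$, and it is anchored when $\PP(i\in A)=s/d$ for all $i$. In
that case $E_{ij}=\psi(l,h)\PP(j\in A,\ i\notin A)$. The optimal laws are
therefore exactly the weighted $2$-designs with block size $s$. This
parallels the results of \cite{park-nam-lee,gentle} for a pure cap.
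As $\alpha\to\infty$ with $y$ fixed, the fraction in \eqref{eq:pstar} tends
to $1/(1+\lambda)$, the optimal fraction of Ye and Barg \cite{ye-barg}.
\end{remark}

\section{The critical order of each alphabet}\label{sec:critical}

We now display the order by writing $R_\alpha$. For $d\ge4$ and $x>0$ put
\[
\kappa_d=\sqrt{\frac{2(d-2)}{d-1}},\qquad b_d=\frac{2-\kappa_d}d,\qquad
\tilde x=\frac{\kappa_dx}{1+b_dx},\qquad
\Delta_{\alpha,d}(x)=\log\frac{R_\alpha(1+\tilde x)}{(1+b_dx)R_\alpha(1+x)}.
\]
The constants are those of \eqref{eq:kappa} for $p=1/d$ and $p'=2/d$.
By \eqref{eq:ratio}, the singleton of ratio $1+\tilde x$ and the size-two
template of ratio $1+x$ have the same trace $dv$, and
\begin{equation}\label{eq:Delta}
\Delta_{\alpha,d}(x)=\log\frac{\cC(1/d,v)}{\cC(2/d,v)}
=\log\frac{\tilde xR_\alpha(1+\tilde x)}{xR_\alpha(1+x)}-\log\kappa_d.
\end{equation}
Thus $\Delta_{\alpha,d}(x)<0$ unless $\tilde x>x$, that is, unless
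$x<x_d:=(\kappa_d-1)/b_d$.

\begin{lemma}[A one-variable criterion]\label{lem:criterion}
Let $d\ge4$ and $\alpha>2$. Randomized response is optimal at every budget
if and only if $\Delta_{\alpha,d}(x)\le0$ for all $x>0$.
\end{lemma}

\begin{proof}
Suppose that $\Delta_{\alpha,d}\le0$. By Lemma~\ref{lem:shape}(b), a
singleton has least cost among the two-level templates of any given trace.
Every nonconstant template in $\cT_\mu$ can therefore be replaced by a
singleton with the same trace and cost. By Theorem~\ref{thm:frontier},
randomized response is optimal.

Conversely, suppose that $\Delta_{\alpha,d}(x)>0$, and let $v$ be as in
\eqref{eq:Delta}. The function
$f(\lambda)=R_\alpha(\lambda)[1+(\lambda-1)/d]$ satisfies
\[
f(1+x)<\cC(2/d,v)/v<\cC(1/d,v)/v=f(1+\tilde x).
\]
Since $x<\tilde x$ and $f$ decreases on $(1,\lambda_*]$, we have
$1+\tilde x>\lambda_*$. By Lemma~\ref{lem:shape}(a), the tangent to
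$\cC(1/d,\cdot)$ at $v$ then lies below the whole singleton curve,
including the origin. So at the budget $C_1(1+\tilde x)$, no law on
singletons and $\one$ has trace above $dv$. The size-two orbit reaches
$dv$ at a strictly smaller cost. Increasing its ratio slightly gives a
feasible law of larger trace.
\end{proof}

\begin{theorem}[Critical orders; Theorem D]\label{thm:critical}
Put $\alpha_3=\infty$. For $d\ge4$ there is a unique $\alpha_d\in(2,\infty)$
with $\max_{x>0}\Delta_{\alpha_d,d}(x)=0$. These numbers have all the
properties stated in Theorem~\ref{thm:main}\textup{(ii)}. For
$1<\alpha<\alpha_d$, randomized response is the unique optimal anchored law
at every budget.
\end{theorem}

\begin{proof}
For $\alpha\le2$, optimality and uniqueness are \cite[Theorem~B]{shvets}.
For $d=3$ and $\alpha>2$, the bound $s\le d/2$ in
Theorem~\ref{thm:frontier} leaves only singletons, which gives both
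assertions. From now on let $d\ge4$.

\emph{Existence.}
We have $d\log R_\alpha/dy=M-1$, which equals $-1$ at $y=0$. Therefore
$\Delta_{\alpha,d}(x)/x$ extends to a jointly continuous function of
$\alpha\ge2$ and $x\in[0,x_d]$, with value $-(\kappa_d-1)/2-b_d<0$ at
$x=0$. It is also negative at $x_d$. Let $m(\alpha)$ be its maximum over
$[0,x_d]$, a continuous function of $\alpha$.

The function $R_2(\lambda)=1+1/\lambda$ is decreasing, so $m(2)<0$.
The derivative
$\partial_\alpha\log R_\alpha=y\coth\alpha y+y\coth\beta y$ increases
strictly with $y$. Hence, for each $x\in(0,x_d)$, the quantity
$\Delta_{\alpha,d}(x)$ increases strictly with $\alpha$. It tends to
infinity, since $\log R_\alpha(\lambda)=\alpha\log\lambda+O(1)$ as
$\alpha\to\infty$. It follows that $m$ has a unique zero $\alpha_d>2$, is
negative before it, and is positive after it.
Lemma~\ref{lem:criterion} now shows that randomized response is optimal at
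all budgets exactly when $\alpha\le\alpha_d$.

For $2<\alpha<\alpha_d$ the singleton is strictly cheapest at every trace.
Then $\cT_\mu$ contains no other size, and uniqueness follows as in
Theorem~\ref{thm:frontier}(iii). For $\alpha>\alpha_d$ the set of budgets
where randomized response fails is $\{C:s(C)>1\}$. By
Theorem~\ref{thm:frontier}(iii) and (iv), it is a bounded interval contained
in $(C_*,\infty)$. It is open because $F_{\alpha,d}$ and the best
randomized-response trace are continuous in $C$.

\emph{Monotonicity in $d$.}
Take $\alpha=\alpha_d$ and $x\in(0,x_d)$ with $\Delta_{\alpha,d}(x)=0$. Then
$R_\alpha(1+\tilde x)>R_\alpha(1+x)$. Since $M$ is increasing, $R_\alpha$
is increasing on $[1+\tilde x,\infty)$. Passing from $d$ to $d+1$ increases
$\kappa_d$ and decreases $b_d$, so it increases $\tilde x$. Hence
$\Delta_{\alpha,d+1}(x)>0$, and $\alpha_{d+1}<\alpha_d$.

\emph{Asymptotics.}
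Fix $t>0$, and let $\alpha=2+\delta$ with $\delta=t/\sqrt d$. Since
$q/(\lambda^q-1)$ decreases with $q$,
\[
\frac{d\log R_\alpha}{d\log\lambda}
=\delta+\frac\alpha{\lambda^\alpha-1}+\frac\beta{\lambda^\beta-1}
-\frac2{\lambda-1}\le\delta-\frac1{\lambda+1}.
\]
Suppose that $\Delta_{\alpha,d}(x)\ge0$. As $x<\tilde x<\sqrt2\,x$, this
bound gives $\log(1+b_dx)\le\delta\log\sqrt2$. The derivative must also be
positive somewhere on $[1+x,1+\tilde x]$, so $\sqrt2\,x+2>1/\delta$.
Therefore, for large $d$, the number $\xi=x/\sqrt d$ lies in a compact
subset of $(0,\infty)$ that depends only on $t$.

Uniformly for $\xi$ in such a set,
\[
\log R_\alpha(1+x)=\delta\log x+\frac1x+O\Bigl(\frac{\log d}d\Bigr),\qquad
\frac{\tilde x}x=\sqrt2+O(d^{-1/2}),
\]
and $db_d\to2-\sqrt2$. Consequently
\[
\sqrt d\,\Delta_{\alpha,d}(\xi\sqrt d)\longrightarrow
\frac t2\log2-\frac{1-1/\sqrt2}\xi-(2-\sqrt2)\,\xi
\]
uniformly on compact sets. The limit has maximum
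$\frac t2\log2-2(\sqrt2-1)$, attained at $\xi=1/\sqrt2$. Thus for all large
$d$ we have $\alpha<\alpha_d$ if $t<4(\sqrt2-1)/\log2$, and
$\alpha>\alpha_d$ if $t>4(\sqrt2-1)/\log2$. This proves
\eqref{eq:asymptotic}.
\end{proof}

\section{Minimax risk at every order}\label{sec:risk}

Let $n$ users hold independent inputs with common distribution $\theta$.
In a \emph{sequential protocol}, each user sends one message through a
channel that may depend on the earlier messages and meets the budget $C$
for every history. Let $\mathfrak R$ be the infimum of
$\sup_\theta\E_\theta\|\widehat\theta-\theta\|^2$ over such protocols and
all $\R^d$-valued estimators. Let $\mathfrak R^{\mathrm{unb}}$ be the same
infimum over estimators that are unbiased for every $\theta$.

\begin{theorem}[Minimax risk; Theorem E]\label{thm:risk}
Let $d\ge3$, $\alpha>1$, $n\ge1$, $0<C<\infty$, and $F=F_{\alpha,d}(C)$.
For every $\tau\in(0,1)$,
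\[
\frac{(d-1)^2}{nF/(1-\tau)+40d^3/\tau^2}\le\mathfrak R
\le\mathfrak R^{\mathrm{unb}}=\frac{(d-1)^2}{nF}.
\]
The last value is attained when all users apply the same optimal
exchangeable channel. In particular,
$\mathfrak R=(1+o(1))(d-1)^2/(nF)$ along any sequence of parameters with
$nF/d^3\to\infty$.
\end{theorem}

\begin{proof}
Let $a^{(k)}$ be the template of the $k$th message, and let
$\Pi=I_d-\one\one^\top/d$. For an exchangeable law of trace $F$, symmetry
gives $\int(a-\one)(a-\one)^\top d\nu=F\,\Pi/(d-1)$ and
$\int S(a)a_i\,d\nu=F$. Under $\theta$ the template has law
$\langle\theta,a\rangle\,\nu(da)$. Hence the estimator
\[
\widehat\theta=\frac\one d+\frac{d-1}{nF}\sum_{k=1}^n(a^{(k)}-\one)
\]
is unbiased, with risk $(d-1)^2/(nF)-\|\theta-\one/d\|^2/n$. This gives the
upper bounds.

For the lower bounds, write $\theta(w)=\one/d+\Pi w$ with
$w\in[-r,r]^d$ and $r=\tau/(2d)$. Then $\theta_i(w)\ge(1-\tau)/d$. Relative
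to its law at $w=0$, the transcript has density
$\prod_k(1+\langle w,a^{(k)}-\one\rangle)$. This is a polynomial in $w$ with
bounded coefficients, and each factor is at least $1-\tau$. The score
\[
\Xi=\sum_k\frac{a^{(k)}-\one}{1+\langle w,a^{(k)}-\one\rangle}
\]
is a sum of martingale differences. Applying the frontier bound
conditionally on each history gives $\E_w\|\Xi\|^2\le nF/(1-\tau)$ on the
cube, and $\E_0\|\Xi\|^2\le nF$.

If $\widehat\theta$ is unbiased, differentiation at $w=0$ gives
$\E_0\langle\widehat\theta-\one/d,\Xi\rangle=\tr\Pi=d-1$. By the
Cauchy--Schwarz inequality, its risk at the uniform input is at least
$(d-1)^2/(nF)$.

For a general estimator of finite risk, give $w$ the prior density
$\pi(w)=\prod_i\frac{15}{16r}(1-w_i^2/r^2)^2$ on the cube. Its Fisher
information has trace $10d/r^2=40d^3/\tau^2$. Integration by parts gives
\[
\E\bigl\langle\widehat\theta-\theta(w),\ \Xi+\nabla\log\pi(w)\bigr\rangle
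=\tr\Pi=d-1.
\]
The two scores are orthogonal, because $\Xi$ has mean zero given $w$.
The Cauchy--Schwarz inequality now bounds the Bayes risk from below as
stated. For the final assertion take $\tau=(d^3/(nF))^{1/3}$.
\end{proof}

\section{Scope and further questions}

Theorem~\ref{thm:main} covers every finite order above one, every alphabet
with at least three symbols, and every finite budget. The frontier and the
numbers $\alpha_d$ are given by explicit one-variable optimizations rather
than in closed form. No proof above relies on numerical search.

Theorem~\ref{thm:risk} does not give the exact finite-sample risk over
biased estimators, nor the sharp constant when $nF_{\alpha,d}(C)=O(d^3)$.
Protocols in which a user speaks more than once are not treated. It would
also be of interest to know for which other $f$-divergence constraints the
two-level reduction of Theorem~\ref{thm:two-level} remains true.

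\end{document}
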